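\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\setenumerate{label={\normalfont(\roman*)}}
\newtheorem{mainresult}{Theorem}
\newtheorem{mainconjecture}[mainresult]{Conjecture}
\newtheorem{maincorollary}[mainresult]{Corollary}
\newtheorem*{restated}{Theorem 2$'$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\td}{td}

\begin{document}

\title{The fat minor conjecture for $3$-connected minors of necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A necklace is a ladder whose two ends are capped by two adjacent vertices. Let $X$ be a $3$-connected minor of a necklace. We show that every graph with no $K$-fat $X$ minor is $(O(K),1)$-quasi-isometric to a graph with no $X$ minor. The case $X=K_4$ is a theorem of Albrechtsen, Jacobs, Knappe and Wollan. It follows that the fat minor conjecture holds for all $3$-connected planar graphs with at most eleven edges. The number eleven is best possible.
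\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quasi-isometry and fat minors}

A minor is \emph{fat} if its branch sets and branch paths keep a prescribed distance from each other. A graph that is quasi-isometric to a graph with no $X$ minor cannot contain $X$ as a very fat minor. Georgakopoulos and Papasoglu proposed the converse, now known as the \emph{fat minor conjecture}.

\begin{mainconjecture}[\cite{GP}]\label{conj}
For every finite graph $X$ and every $K\in\N$ there are $M,A\in\N$ such that every graph with no $K$-fat $X$ minor is $(M,A)$-quasi-isometric to a graph with no $X$ minor.
\end{mainconjecture}

Davies, Hickingbotham, Illingworth and McCarty \cite{DHIM} refuted this. Albrechtsen, Distel and Georgakopoulos \cite{ADGsmall} then showed that it already fails for the octahedron $K_{2,2,2}$. The problem is thus to determine the graphs $X$ for which it holds. These include cycles and stars \cite{GP}, $K_{2,3}$ \cite{CDNRV}, $K_4^-$ \cite{FP} and all $K_{2,t}$ \cite{ADG}. The closest result to ours is that of Albrechtsen, Jacobs, Knappe and Wollan \cite{AJKW}, who proved Conjecture~\ref{conj} for $X=K_4$. We know of no other $3$-connected case in the literature.

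\subsection{Our results}

A \emph{ladder} with $n$ rungs consists of disjoint paths $a_1\dots a_n$ and $b_1\dots b_n$ and the edges $a_ib_i$. The \emph{necklace} $N_n$ arises from it by adding vertices $x,y$ and edges $xa_1,xb_1,ya_n,yb_n,xy$. So $N_1=K_4$, and $N_2$ is the prism.

\begin{mainresult}\label{main}
For every $3$-connected minor $X$ of a necklace there is a constant $c_X$ such that, for all $K\geq1$, every graph with no $K$-fat $X$ minor is $(c_XK,1)$-quasi-isometric to a graph with no $X$ minor.
\end{mainresult}

As in \cite{AJKW}, the host graph may be infinite and need not be locally finite.

\begin{maincorollary}\label{cor}
Conjecture~\ref{conj} holds for every $3$-connected graph $X$ such that
\begin{enumerate}
\item $X-e$ is outerplanar for some edge $e$, or
\item $X$ is planar and has at most eleven edges.
\end{enumerate}
\end{maincorollary}

Part (i) covers all wheels, all necklaces, and a number of $n$-vertex graphs that is exponential in $n$. Part (ii) covers $K_5$ with one edge removed. It is sharp, since the octahedron is a $3$-connected planar graph with twelve edges. In fact it shows that Conjecture~\ref{conj} holds for every $3$-connected proper minor of the octahedron.

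Our proof starts from the scheme of \cite{AJKW}. From there we take the recursion over components that attach to one or two balls, the path kept far from such a component, and the device of shrinking a ball to keep radii bounded. For $K_4$, the coarse Menger theorem always provides a ball that splits a component between two balls. For larger $X$ there may instead be an arbitrarily large `$3$-connected piece' in the way. We explore this piece by growing fat minors one path at a time, in the spirit of \cite{Gallai}. The number of such steps must stay bounded, because each costs a constant factor in fatness. We achieve this with the structure theorem for graphs without long ladders \cite{Ladder}. The result is an approximation of the piece by a graph of bounded $2$-treedepth. A replacement argument then removes its remaining $X$ minors.

\subsection{Open cases}

We do not settle Conjecture~\ref{conj} for $K_5$ or $K_{3,3}$, which are singled out in \cite{ADGsmall}. Our method requires that the $3$-connected graphs with no $X$ minor have no long ladder minor. By Lemma~\ref{lem:necklace} this is the case precisely when $X$ is a minor of a necklace. Our proof also gives no explicit value of $c_X$.

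\subsection{How this paper is organised}

Section~\ref{sec:prelim} collects tools and derives Corollary~\ref{cor}. Section~\ref{sec:frames} explains how to grow fat minors. In Section~\ref{sec:main} we reduce Theorem~\ref{main} to Lemma~\ref{lem:core}, which deals with a single $3$-connected piece. Section~\ref{sec:exact} contains the replacement argument, and Section~\ref{sec:core} proves Lemma~\ref{lem:core}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distance and balls}

Distances and diameters are measured in the host graph $G$ unless we say otherwise. We identify vertex sets with the subgraphs they induce. A set \emph{attaches} to another if it has a neighbour there. We write $N(C)$ for the neighbourhood of $C$, and $B(U,r)$ for the set of vertices at distance at most $r$ from $U$.

A \emph{ball} $A=B(x,r)$ comes with its centre $x$ and radius $r$. To \emph{shrink} or \emph{enlarge} it by $s$ is to replace $r$ by $r-s$ or $r+s$. The \emph{depth} of a vertex in $A$ is its distance from $G-A$. A \emph{radial path} is a shortest path to the centre. If it starts in $N(A)$, then after $t$ edges it has depth $t$.

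\subsection{Fat minors and quasi-isometries}

A \emph{$K$-fat model} of $X$ in $G$ is a family of non-empty connected sets $M_x$, for $x\in V(X)\cup E(X)$, such that the sets of a vertex and an incident edge intersect and all other pairs have distance at least $K$. If there is one, $X$ is a \emph{$K$-fat minor} of $G$. For $K\geq1$ this agrees with the definition in \cite{AJKW}. Minors of $K$-fat minors are $K$-fat minors. So are the $K$-fat minors of any graph obtained from $G$ by contracting connected sets.

A map $\varphi\colon V(G)\to V(H)$ is an \emph{$(M,A)$-quasi-isometry} if every vertex of $H$ has distance at most $A$ from its image and, for all $u,v\in V(G)$,
\[
M^{-1}\dist_G(u,v)-A\leq\dist_H(\varphi(u),\varphi(v))\leq M\dist_G(u,v)+A .
\]
A partition of $V(G)$ has \emph{width} at most $R$ if all its classes have diameter at most $R$. In its \emph{quotient}, two classes are adjacent if $G$ has an edge between them. The quotient map is an $(R+1,1)$-quasi-isometry; compare \cite{ADG}.

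\subsection{Two paths and tripods}

We use the coarse Menger theorem for two paths in the form stated in \cite{AJKW}.

\begin{theorem}[\cite{Menger}, see also \cite{GP}]\label{thm:menger}
Let $U,U'$ be vertex sets in a graph and $d\geq1$. Then there are two $U$--$U'$ paths at distance at least $d$, or some ball of radius $129d$ meets all $U$--$U'$ paths.
\end{theorem}

The next lemma and its proof are variants of the Tripod Lemma of \cite{Gallai}.

\begin{lemma}\label{lem:tripod}
Let $C$ be a finite connected set. Let $R_1,R_2,R_3$ be connected sets at distance exactly $2\ell$ from $C$ and at least $2\ell$ from each other. Then there are $x\in C$ and connected sets $R_i'$ with $R_i\subseteq R'_i\subseteq R_i\cup B(C,2\ell)$ that meet $B(x,4\ell)$ and have distance at least $\ell$ from each other.
\end{lemma}

\begin{proof}
Suppose first that two of the sets, say $R_1$ and $R_2$, meet $B(x,4\ell)$ for some $x\in C$. Then it suffices to add $C$ and a shortest $R_3$--$C$ path to $R_3$. Indeed, after $t$ edges this path has distance at least $\max\{2\ell-t,t\}\geq\ell$ from $R_1\cup R_2$.

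Otherwise $|C|>1$. Choose $x\in C$ with $C-x$ connected. At most one $R_i$ has distance more than $2\ell$ from $C-x$. If there is one, add to it the second vertex of a shortest $R_i$--$x$ path. This vertex has distance at least $2\ell$ from the other two sets, as they miss $B(x,4\ell)$. Now apply induction to $C-x$.
\end{proof}

\subsection{Ladders and necklaces}

The \emph{$2$-treedepth} $\td_2$ of the empty graph is $0$. A graph has $\td_2\leq k$ if each of its blocks has a vertex whose deletion leaves a graph with $\td_2\leq k-1$. Here bridges and isolated vertices count as blocks. The $2$-treedepth does not increase when we pass to a subgraph, it increases by at most one when we add a vertex, and it is unchanged by subdividing edges.

\begin{theorem}[\cite{Ladder}]\label{thm:ladder}
For every $n$ there is a $k$ such that every finite graph that does not have the ladder with $n$ rungs as a minor has $2$-treedepth at most $k$.
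\end{theorem}

For a result related to the following lemma, see \cite[Section~7]{FHJM}.

\begin{lemma}\label{lem:necklace}
For every $n$, every finite $3$-connected graph with a sufficiently long ladder minor has an $N_n$ minor.
\end{lemma}

\begin{proof}
Take a long subdivided ladder and disjoint subladders $Y_0,\dots,Y_{m+1}$ in this order, each with $n+2$ rungs. Let $R_1,R_2,R_3$ be disjoint $Y_0$--$Y_{m+1}$ paths. If some $R_j$ misses some $Y_i$, we obtain an $N_n$ minor by contracting the parts of the ladder before and after $Y_i$. Otherwise each of $Y_1,\dots,Y_m$ contains a path between two of the $R_j$ whose interior avoids all three. If $m$ is large, then by the Erd\H os--Szekeres theorem $n+2$ of these paths are the rungs of a subdivided ladder with sides in, say, $R_1$ and $R_2$. The rest of $R_1$ together with $Y_0\cup R_3\cup Y_{m+1}$ joins its first rung to its last. This yields an $N_n$ minor.
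\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor} given Theorem~\ref{main}]
A \emph{strip} with \emph{ends} $x,y$ is a cycle together with non-crossing chords that all separate $x$ from $y$. If we join or identify the ends of a strip, we get a minor of a necklace. To see this, split vertices along the cycle until the chords are disjoint.

In (i), the graph $X-e$ is $2$-connected and outerplanar, and only the ends of $e$ can have degree two in it. Each side of a chord contains a vertex of degree two, so $X-e$ is a strip with these ends.

In (ii), Euler's formula shows that $X$ or its dual has at most six vertices. The two triangulations on six vertices are the octahedron and the dual $N_3^*$ of $N_3$. Deleting an edge from one of them yields just two $3$-connected graphs: $K_{2,2,2}-e$, and the wheel with five spokes and one chord. Both are subgraphs of $N_3^*$, so their duals are minors of $N_3$. It remains to see that both arise by identifying the ends of a strip. For the first, take the square of a path on seven vertices. For the second, join a vertex to all vertices of a path $xv_1v_2v_3v_4$, and join a further vertex $y$ to $v_3$ and $v_4$.
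\end{proof}

\section{Preparatory work: Frames}\label{sec:frames}

Let $\theta$ be the multigraph with two vertices and three parallel edges. Let $J$ be $\theta$ or a finite $3$-connected graph; we call its vertices \emph{nodes}. A \emph{frame} of $J$ in $G$ with \emph{clearance} $L$ consists of balls $A_v$ for $v\in V(J)$ and connected \emph{edge sets} $Q_e$ for $e\in E(J)$. If $v$ is an end of $e$, then $Q_e$ is disjoint from $A_v$ and attaches to it. All other pairs of these sets have distance at least $L$. Then $J$ is an $(L-2)$-fat minor of $G$. We write $A(U):=\bigcup_{v\in U}A_v$.

A \emph{step} turns a frame with clearance $1000\ell$ into one with clearance $\ell$. It shrinks each old ball by at most $200\ell$, and new balls have radius $4\ell$. It leaves $J$ unchanged or applies one of the following operations:
\begin{itemize}
\item join two non-adjacent nodes;
\item subdivide an edge $e$ and join the new node to a node not incident with $e$;
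\item subdivide two edges and join the two new nodes.
\end{itemize}
These operations preserve $3$-connectedness, and the last one turns $\theta$ into $K_4$. Whenever we shrink a ball, we prolong the edge sets at it along radial paths, their \emph{legs}. In particular, shrinking all balls by $200\ell$ is a step. So is doing nothing.

The \emph{tip} of a radial path into $A_v$ is its last vertex outside $A_v$. The path is \emph{anchored} if its tip lies in an edge set. For $U\subseteq V(J)$, a \emph{$U$-piece} is an edge with both ends in $U$, or a component of $J-U$ together with all edges incident with it.

\begin{lemma}\label{lem:steps}
Consider a frame of $J$ with clearance $1000\ell$, and at most one anchored path for each ball.
\begin{enumerate}
\item Suppose that a path in $G-A(U)$ meets balls or edge sets of two distinct $U$-pieces. Then some step joins two $U$-pieces into one and keeps all the given paths anchored.
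\item Suppose that $J\neq\theta$ and that the tip of a radial path $\gamma$ into $A_v$ lies in a component of $G-A(V(J))$ that attaches to some $A_t$ with $t\neq v$. Then some step anchors $\gamma$ and keeps the given paths anchored at all balls other than $A_v$ and $A_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a component of $G-A(V(J))$. It \emph{touches} an edge $e$ if $\dist(C,Q_e)\leq100\ell$. A path in $C$ is \emph{free} if it has distance at least $100\ell$ from all edge sets. A free path has distance at least $\max\{s,100\ell-s\}\geq50\ell$ from a vertex of depth $s$ on any leg. We describe three constructions. In each, legs follow the given anchored paths, and balls are shrunk by $200\ell$ unless we say otherwise.

(a) Suppose that $C$ touches no edge and contains a path from $N(A_u)$ to $N(A_v)$. Shrink these two balls by only $20\ell$. The path with two legs is then an edge set for $uv$.

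(b) Suppose that a free path $P$ starts in $N(A_v)$ and ends at distance $100\ell$ from $Q_e$, where $e$ is not incident with $v$. Shrink $A_v$ by only $20\ell$. Let $P'$ be a shortest path from the end of $P$ to $Q_e$; it has depth at most $50\ell$ in any ball. Let $C_0$ consist of the two legs of $e$ down to depth $100\ell$ and a finite connected subset of $Q_e$ that joins them to the end of $P'$. Let $R_1,R_2$ be these legs from depth $102\ell$ onwards. Let $R_3$ consist of a leg in $A_v$, the path $P$, and $P'$ up to its first vertex at distance $2\ell$ from $C_0$.

Lemma~\ref{lem:tripod} provides a new ball. Replace $Q_e$ by three paths, one in each $R_i'$, from the end of the leg to the first neighbour of the new ball. The path $P'$, the new ball and the sets $R_i'\setminus R_i$ lie within distance $104\ell$ of $Q_e$. So they are far from all other edge sets and all shrunk balls. We thus have a frame with clearance $\ell$ in which $e$ is subdivided and joined to $v$.

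(c) Suppose that the ends of a free path have distance $100\ell$ from $Q_e$ and $Q_f$, where $e\neq f$. Apply the construction of (b) at both ends. The two modifications are far apart, so this subdivides and joins $e$ and $f$. Note that the new balls are connected to $C$ outside the shrunk old balls.

For (i), there is a component $C$ such that the edges it touches and the nodes outside $U$ to whose balls it attaches do not all belong to one $U$-piece. If $C$ touches edges of two pieces, apply (c) to a minimal path in $C$ between the $100\ell$-neighbourhoods of edge sets of distinct pieces. If it touches edges of exactly one piece, apply (b), starting at a ball of another piece. If it touches no edge, apply (a).

For (ii), let $z$ be the tip and $C$ its component. If $z$ has distance at most $300\ell$ from some $Q_e$, then $e$ is incident with $v$. Add to $Q_e$ a shortest $z$--$Q_e$ path, which has depth at most $150\ell$, and a leg along $\gamma$. Now assume that there is no such $e$. If $C$ touches no edge, apply (a) to a path from $z$ to $N(A_t)$, and discard the old edge set of $vt$ if there is one. Otherwise take a free path from $z$ to a vertex at distance $100\ell$ from some $Q_e$. If $e$ is not incident with $v$, apply (b). If it is, shrink $A_v$ by only $100\ell$, and add to $Q_e$ the free path, a shortest path from its end to $Q_e$, and a leg along $\gamma$.
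\end{proof}

\section{Proof of Theorem~\ref{main}: Conjecture~\ref{conj} for minors of necklaces}\label{sec:main}

We prove Theorem~\ref{main} in the following form.

\begin{restated}
For every $3$-connected minor $X$ of a necklace and every $K\geq1$ there is an $R$ such that every graph with no $K$-fat $X$ minor has a partition of width at most $R$ whose quotient has no $X$ minor.
\end{restated}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the power trick of \cite{DHIM}. If $G$ has no $K$-fat $X$ minor, then its $K$th power $G^K$ has no $3$-fat $X$ minor. Indeed, replacing each set $M_x$ of such a model by $B(M_x,\lfloor K/2\rfloor)$ would give a $K$-fat model in $G$. Apply Theorem~2$'$ to $G^K$ with fatness $3$. In $G$ the resulting partition has width at most $RK$, and its quotient can only lose edges.
\end{proof}

From now on fix $X$, $K$ and a graph $G$ with no $K$-fat $X$ minor. We may assume that $G$ is connected. All constants depend only on $X$ and $K$.

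Let $\cP$ be a set of disjoint vertex sets in a graph, called \emph{parts}. Its \emph{gaps} are the components left after deleting all parts. The \emph{graph of $\cP$} has vertex set $\cP$, with two parts adjacent if an edge joins them or a gap attaches to both. A \emph{scaffold} is such a set $\cP$ in which every gap attaches to at most two parts, together with a graph on $\cP$ that contains the graph of $\cP$ and has no $X$ minor.

A scaffold remains a scaffold if we move vertices of a gap into a part to which the gap attaches, or if we restrict it to an induced subgraph. We may also merge all parts that meet a connected set, since they span a connected subgraph. As $X$ is $3$-connected, we may add a path parallel to an edge, and we may glue scaffolds along one part or along two adjacent parts.

The main work lies in the following lemma, which we prove in Section~\ref{sec:core}.

\begin{lemma}\label{lem:core}
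There is a constant $\rho$ such that, for every frame of $\theta$ with clearance $10\rho$ and balls $A_1,A_2$, the graph $G$ has a scaffold with parts $P_1,P_2$ and the following properties.
\begin{enumerate}
\item $P_i$ contains $A_i$ shrunk by $\rho$ and lies in $B(A_i,\rho)$. All other parts have diameter at most $\rho$.
\item If a gap $C$ meets two edge sets of the frame, then $N(C)$ lies in the union of one part and a set of diameter at most $\rho$.
\item If a gap $C$ attaches to two parts, then any two vertices of these parts are joined by a path that avoids $C\setminus B(N(C),\rho)$.
\end{enumerate}
\end{lemma}

Throughout this section we set
\[
L:=10\rho,\quad c:=10L,\quad d:=10c,\quad g:=200d,\quad \lambda:=5g,\quad \Delta:=100\lambda .
\]
A \emph{link} $(p,q,D)$ consists of two balls $p,q$ at distance at least $3d$ and a component $D$ of $G-(p\cup q)$ that attaches to both, such that some path between the centres of $p$ and $q$ has distance at least $c$ from $D$.

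\begin{lemma}\label{lem:link}
For every link $(p,q,D)$, the graph $G[p\cup D\cup q]$ has a scaffold with two adjacent parts that contain $p$ and $q$ and lie in $B(p,\lambda)$ and $B(q,\lambda)$, respectively. Its other parts have diameter at most $\lambda$. The neighbourhood of each gap has diameter at most $\lambda$, or lies in $B(p,\lambda)$ or in $B(q,\lambda)$.
\end{lemma}

\begin{lemma}\label{lem:ball}
Let $O$ be a ball and $Y$ a component of $G-O$. Then $G[O\cup Y]$ has a scaffold with a part that contains $O$ and lies in $B(O,\Delta)$, in which all other parts and the neighbourhoods of all gaps have diameter at most $\Delta$.
\end{lemma}

\begin{proof}[Proof of Theorem 2$'$]
We construct a sequence of scaffolds of $G$ whose gaps have neighbourhoods of diameter at most $\Delta$. The first consists of a single vertex. Given a gap $Y$, pick $x\in N(Y)$, set $O:=B(x,\Delta+1)$ and make $O\cap Y$ a new part. The components of $Y-O$ are components of $G-O$, and they attach only to this part. Apply Lemma~\ref{lem:ball} to each of them and glue the resulting scaffolds along the new part. Doing this for all gaps yields the next scaffold. It retains all old parts and covers all their neighbours. The union of these scaffolds is therefore a partition of $V(G)$ of width at most $4\Delta+2$. Its quotient has no $X$ minor, as $X$ is finite.
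\end{proof}

\subsection{Splitting gaps into links}

Both lemmas use the same construction.

\begin{construction}\label{con}
Take a frame of $\theta$ with clearance $L$ and its scaffold from Lemma~\ref{lem:core}. Let $a\in\{9L,2c\}$, and enlarge $A_1,A_2$ by $a$ to balls $p,q$. Assume that $\dist(p,q)\geq3d$.

\emph{First stage.} Let $C$ be a gap and $U$ a part to which it attaches. If $U=P_1$, then we call $p$ a \emph{terminal} of $C$ and move $C\cap p$ into $U$. We do the same for $P_2$ and $q$. For any other $U$, we give $C$ a \emph{new} terminal, namely a ball of radius $g$ centred in $U$, and we move $C\cap B(U,3c)$ into $U$. A vertex claimed by two parts goes to either of them. Now the parts cover $p\cup q$. Indeed, a radial path from $C\cap p$ reaches $P_1$ within $a+\rho\leq3c$ edges, so it leaves $C$ by then. All parts other than $P_1,P_2$ have diameter at most $7c$.

\emph{Second stage.} Suppose that $C$ has two terminals at distance at least $3d$. For each new terminal, we make the remaining vertices of $C$ in it a new part. This adds a path parallel to an edge. The components of the rest of $C$ that attach to both terminals are called \emph{children}. Each child is a component of $G$ minus its two terminals.
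\end{construction}

The neighbourhood of any resulting gap other than a child lies in one terminal, or in two terminals at distance less than $3d$. We call such a gap \emph{finished}. Moreover,
\begin{equation}\label{eq:child}
\text{a child forms a link with its terminals if both are new or if $a=2c$.}
\end{equation}
Indeed, the child then has distance at least $2c-\rho$ from $N(C)$, so Lemma~\ref{lem:core}(iii) supplies the required path.

\subsection{Proof of Lemma~\ref{lem:link}}

We show how to assign at least one vertex of $D$ to a part so that each remaining gap is finished or belongs to a new link, and then we iterate. Let $x,y$ be the centres of $p,q$, and let $W$ be an $x$--$y$ path at distance at least $c$ from $D$. Apply Theorem~\ref{thm:menger} in the graph induced by $D\cup B(p\cup q,d)$ to the sets $D\cap N(p)$ and $D\cap N(q)$. All paths between these sets in this graph lie in $D$. Distances less than $d$ between vertices of $D$ are the same there as in $G$.

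\medskip\noindent\emph{Case 1: a ball $M$ of radius $129d$ meets all these paths.}
Enlarge $M$ to a new terminal $M^+$ of radius $g$, and take the triangle of parts $p$, $q$ and $D\cap M^+$. No gap attaches to both $p$ and $q$. Let $D'$ be an unfinished gap, with terminals $p$ and $M^+$, say. Extend $W$ from $y$ through $q$ and $D$ until it first meets $M$, and then inside $M$ to the centre. A path from $D'$ to this extension meets $M$ or meets both $p$ and $q$. So it has length at least $c$, and $(p,M^+,D')$ is a link.

\medskip\noindent\emph{Case 2: two of these paths have distance at least $d$.}
Shrink $p,q$ by $9L$ to $A_1,A_2$. The two paths with their legs and a subpath of $W$ are the edge sets of a frame of $\theta$ with clearance $L$. Take its scaffold from Lemma~\ref{lem:core}.

Some part meets $D$. Otherwise $D$ lies in a gap $C$, and the radial paths from the ends of our two paths leave $C$ in four vertices at pairwise distance more than $\rho$. Two of these lie in $p$ and two in $q$. As no part meets both $p$ and $q$, this contradicts Lemma~\ref{lem:core}(ii).

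Perform the first stage of Construction~\ref{con} with $a=9L$. Merge all parts that meet $B(p,7c)$, and all parts that meet $B(q,7c)$. The two merged parts are distinct and lie within distance $14c$ of $p$ and $q$. Any other part that meets $D$ lies in $D$. Thus $W$ shows that the merged parts are joined by a path of parts that avoid $D$. Contract this path to an edge, restrict the scaffold to $p\cup D\cup q$, and perform the second stage inside $D$.

We check that every child $D'\subseteq D$ forms a link. By \eqref{eq:child} and the existence of $W$, we may assume that one terminal is $p$ and the other is new. Let $C\supseteq D'$ be the original gap, attaching to $P_1$ and $U$. Extend $W$ from $y$ through $q$ and $D$ towards $D'$ until it first meets $N(C)$, which happens in $U$. Both this extension and $D'$ have distance at least $8L$ from the original part $P_1$. A path between them meets $P_1$ or $U$, so it has length at least $\min\{16L,g-\rho\}\geq c$. A further path of length at most $\rho$ leads to the centre of the new terminal, as required.

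\medskip
Now repeat this with all new links, for $\omega$ generations, and glue the scaffolds along the parts of the terminals. Such a part only ever receives vertices within distance $14c$ of its terminal. Every terminal is $p$ or $q$ or has radius $g$. So all parts and all finished gaps satisfy the asserted bounds.

It remains to show that every gap $R$ of the limit is a finished gap. If not, $R$ lies in an infinite descending sequence of links. Once a neighbour of $R$ has been assigned, its part belongs to a terminal of all later links. Whenever a further neighbour of $R$ is assigned, it enters the part of a new terminal. This can happen in at most two generations. So $R$ is eventually the whole component of a link, and then one of its vertices is assigned, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:ball}}

Suppose first that $Y\cap N(O)$ has no three vertices at pairwise distance at least $10\lambda$. Then it lies within distance $10\lambda$ of two of its vertices $z_1,z_2$. Let $p,q$ be the balls of radius $10\lambda+c$ around them. If $\dist(p,q)<3d$, the single part $O$ is as desired. Otherwise take the triangle of parts $O$, $Y\cap p$ and $Y\cap q$. A gap that attaches to both $p$ and $q$ forms a link, as witnessed by a $z_1$--$z_2$ path through $O$. We finish by applying Lemma~\ref{lem:link} to these links.

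Now suppose that there are three such vertices. Shrink $O$ by $2\lambda+2c$ to $A_1$. Apply Lemma~\ref{lem:tripod} with $\ell=L$ to a finite connected subset of $Y$ containing the three vertices, and to their radial paths between depth $2L$ and $N(A_1)$. This yields a frame of $\theta$ with clearance $L$ whose second ball $A_2$ has radius $4L$ and its centre in $Y$.

Perform Construction~\ref{con} with $a=2c$, so that $p$ is $O$ shrunk by $2\lambda$. By \eqref{eq:child} we may apply Lemma~\ref{lem:link} to all children. In the resulting scaffold of $G$, each part and the neighbourhood of each gap has diameter at most $3\lambda$ or lies in $B(p,\lambda)$. Merge all parts that meet $O$, move the rest of $O$ into the merged part, and restrict to $O\cup Y$.

Let $Y'$ be a gap of this scaffold and $R$ the previous gap containing it. The centre of $A_2$ lies in $Y\setminus R$, so $N(R)$ meets $Y$. Hence $N(R)\not\subseteq B(p,\lambda)$, and $N(R)$ has diameter at most $3\lambda$. Every vertex of $N(Y')\setminus N(R)$ lies in $O\cap R$. A radial path from it reaches $p$, and thus meets $N(R)$, within $2\lambda$ edges. So $N(Y')$ has diameter at most $7\lambda\leq\Delta$. \qed

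\section{Conjecture~\ref{conj} for host graphs of bounded $2$-treedepth}\label{sec:exact}

The following lemma is independent of the previous sections. Its proof adapts to fat minors the standard technique of replacing one side of a small separation by an equivalent one.

\begin{lemma}\label{lem:exact}
For every finite graph $X$ and all $k,F\geq1$ there is a $\mu$ such that every connected graph $H$ with $\td_2(H)\leq k$ and no $F$-fat $X$ minor has a partition of width at most $\mu$ whose quotient has no $X$ minor.
\end{lemma}

\begin{proof}
\emph{Branches.} We recursively define pairs $(S,Y)$ with $|S|\leq2k$, where $Y$ is a connected induced subgraph of $H-S$ that contains all paths of $H-S$ between its vertices. Start with $(\emptyset,H)$. Given $(S,Y)$, root $Y$ at a vertex. For each block $\beta$ of $Y$ with an edge, let $v$ be its vertex closest to the root, and let $C$ be the component of $H-S-v$ containing $\beta-v$. We call $(v,C)$ a \emph{branch} of $(S,Y)$. Choose $x\in\beta$ with $\td_2(\beta-x)<\td_2(\beta)$, and continue with $(S\cup\{v,x\},Y')$ for each component $Y'$ of $\beta-v-x$.

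By construction, every vertex lies in $C$ for only finitely many branches $(v,C)$. Two distinct branches $(v,C)$ and $(v',C')$ satisfy $C'+v'\subseteq C$ or $C+v\subseteq C'$ or $\dist(C,C')\geq2$.

\smallskip\emph{Types.} For a branch $(v,C)$ of $(S,Y)$, let $H_C$ be the graph on $C\cup S+v$ formed by the edges with an end in $C$. Its \emph{boundary} is $S+v$, labelled by a fixed order of $S$ followed by $v$. Consider a family of vertex sets of $H_C$ indexed by $V(X)\cup E(X)$. Its \emph{signature} records which boundary vertices each set contains, which of these lie in the same component of the set, and whether the set has zero, one or more further components. It also records the distances in $H_C$, truncated at $F$, between any two of the sets and boundary vertices. The \emph{type} of the branch is the set of all signatures that occur.

The number of types is bounded in terms of $X$, $k$ and $F$. If $H_C$ is glued to any graph along its boundary, then the existence of an $F$-fat $X$ minor in the result depends only on that graph and the type.

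Call $(v,C)$ \emph{good} if $(S,Y)$ has a branch $(v',C')$ of the same type such that $C'+v'\subseteq C$ and $\dist(v,v')>4F$, and some $v$--$v'$ path in $C+v$ has distance at least $3F$ from $S$. To \emph{stretch} $(v,C)$, move all edges between $v$ and $C$ from $v$ to a new copy of $v$, and join $v$ to its copy by a new path of length $4F$. Let $H^*$ arise from $H$ by stretching all good branches. Contracting the new paths projects $H^*$ onto $H$.

\smallskip\emph{$H^*$ has no $F$-fat $X$ minor.} Suppose it has a model, which we may take to be finite. Keep only the finitely many stretches whose set $C$ meets the projection of the model or whose new vertices meet the model. The model stays $F$-fat. Indeed, suppose that a path of length less than $F$ between two of its vertices uses an edge from $v$ to $C$ for another good branch $(v,C)$. It is too short to reach $S$, so it must visit $v$ twice, which is impossible.

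We now undo the remaining stretches one at a time, always choosing $(v,C)$ with $C$ minimal. The other stretches then leave $H_C$ intact. Let $H_0$ be the graph after undoing the stretch. Let $H_1$ be the graph before, but with $H_C$ replaced by $H_{C'}$. As the types agree, $H_1$ has an $F$-fat $X$ minor. We show that $H_0$ has one too.

In the graph $H[C+v]-C'$, define $\phi(u):=\dist(u,v)$ if this is at most $2F$, and $\phi(u):=4F-\dist(u,v')$ if $\dist(u,v')\leq2F$. Put $\phi(u):=2F$ otherwise. Then $\phi$ changes by at most one along each edge. Our $v$--$v'$ path has a subpath $R$ with $\phi\equiv2F$ whose ends have distance $2F$ from $v$ and $v'$, respectively. Contract $R$. Two shortest paths then form a $v$--$v'$ path $\Pi$ of length $4F$, on which $\phi$ gives the position. In this way $H_1$ becomes a subgraph of $H_0/R$.

Consider a path of length less than $F$ in $H_0/R$ that meets $H_1$ only in its ends. These lie in $\Pi\cup S$, and $\Pi$ has distance at least $F$ from $S$. If both lie on $\Pi$, then $\phi$ shows that $\Pi$ contains a path between them that is no longer. If both lie in $S$, then $H_{C'}$ does, as the types agree. So the model is $F$-fat in $H_0/R$, and it yields an $F$-fat model in $H_0$. In the end we obtain one in $H$, a contradiction.

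\smallskip\emph{The partition.} Delete the interiors of the new paths from $H^*$. The components induce a partition of $V(H)$. Contracting these components in $H^*$ yields a multigraph that contains the quotient, with every edge subdivided to length $4F$. So an $X$ minor in the quotient would give an $F$-fat $X$ minor in $H^*$.

A walk in $H$ \emph{crosses} $(v,C)$ if it has two consecutive edges at $v$ of which exactly one leads to $C$. Two vertices in the same class are joined by a walk that crosses no good branch. To bound the width, we show by induction on $\td_2(Y)$ that every walk $W$ in $Y$ of sufficiently large diameter and at distance at least $3F$ from $S$ crosses a good branch.

Suppose that the vertices of $W$ in some block $\beta$ of $Y$ form a set of large diameter. Omit the excursions of $W$ from $\beta$, and pass to a subwalk of large diameter at distance at least $3F$ from the at most two vertices deleted from $\beta$. By induction it crosses a good branch $(u,C)$ defined inside $\beta$. So does $W$, since an excursion from $u$ does not enter $C$.

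Otherwise $W$ contains a path that descends in the block tree of $Y$ through many cutvertices at pairwise distance more than $4F$. The walk $W$ crosses the corresponding branches. Two of them have the same type, and the upper one is good.
\end{proof}

\section{Proof of Lemma~\ref{lem:core}}\label{sec:core}

Let a frame of $\theta$ be given. If its edge sets lie in distinct components of $G-(A_1\cup A_2)$, then the two parts $A_1,A_2$ are as required. So assume that a component $D_0$ contains two of them. We regard the frame as having a constant clearance $L_0\leq\rho$, which we choose below. Construction (c) in the proof of Lemma~\ref{lem:steps}, applied in $D_0$, turns it into a frame $\cF_0$ of $K_4$. The two nodes of $\theta$ are \emph{big}, and all later nodes are \emph{small}. We order nodes by their time of creation.

The plan is as follows. We delete the balls of the frame and try to cut what remains along single balls. Where we cannot, we find a cycle in an extension of the frame, and we explore its block by the same method. In Section~\ref{sub:runs} we show that this recursion has bounded depth. In Section~\ref{sub:layouts} we turn it into a set of parts whose graph has bounded $2$-treedepth. In Section~\ref{sub:finish} we apply Lemma~\ref{lem:exact} to this graph.

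\subsection{Bounding the depth}\label{sub:runs}

When a step subdivides edges, we identify subgraphs with their subdivisions. A \emph{position} $(\cF,S,T)$ consists of a frame $\cF$ of a graph $J$, a set $S$ of nodes and a $2$-connected block $T$ of $J-S$. The first position is $(\cF_0,\emptyset,K_4)$. All others arise from it by \emph{rounds}, as follows.
\begin{enumerate}[label=(R\arabic*)]
\item Choose a small node $w$ of $T$ that is not its oldest node. Set $S':=S\cup(V(T)\setminus\{w\})$.
\item By at most $10|E(J)|$ steps, obtain a frame of a graph $J^0$ such that the block of $J^0-S$ containing $T$ has a cycle $\Gamma$ that avoids $S'$.
\item Consider the block containing $\Gamma$ in the current graph $J'$ minus $S'$. As long as some sequence of at most $10|E(J')|$ steps increases the number of nodes of $J^0$ in this block, perform such a sequence. The final frame $\cF'$ and block $T'$ form the new position $(\cF',S',T')$.
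\end{enumerate}

For a sequence of rounds, write $J_j,S_j,T_j$ for the data of the $j$th position, and $J_j^0$ for the graph from (R2) that led to it. Set $J^0_0:=J_0$. Let $H_j$ be the block of $J^0_{j+1}-S_j$ containing $T_j$. Then $H_j$ and $H_{j+1}$ share a cycle, and (R3) ensures that
\begin{equation}\label{eq:sat}
V(H_j)\cap V(J^0_j)\subseteq V(T_j).
\end{equation}
A \emph{run} is an abstract record of a sequence of rounds, with no reference to $G$. It lists graphs, operations, nodes and cycles as in (R1)--(R3), with \eqref{eq:sat} in place of the stopping rule of (R3), and none of its graphs has an $X$ minor.

To bound the length of runs we need a lemma about paths. A \emph{detour system} is a sequence of distinct paths $R_1,\dots,R_n$ with the same first edge and the same last edge such that no $R_t$ contains a vertex of degree at least three in $R_1\cup\dots\cup R_{t-1}$.

\begin{lemma}\label{lem:detour}
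If the union of the interiors of the paths of a detour system has $2$-treedepth at most $k$, then the system has at most $5^k$ paths.
\end{lemma}

\begin{proof}
We use induction on $k$, and may assume that there are at least two paths. Subsequences of detour systems are detour systems. Suppose that all paths pass through vertices $u$ and $u'$ in this order, and that the first two differ between them. Then all their $u$--$u'$ segments are distinct. Indeed, by induction any earlier segment contains a vertex of degree at least three that the next path avoids. With a pendant edge added at each end, the segments thus form a detour system.

We may therefore assume that the union of the interiors is a single block. Let $x$ be a vertex whose deletion lowers its $2$-treedepth. At most $5^{k-1}$ paths avoid $x$. Of the paths through $x$, all but the last use the same two edges at $x$. Consider those that traverse these edges in a given direction. The first two differ before $x$ or after $x$, and the segments on that side form a detour system whose interiors avoid $x$. In total there are at most $3\cdot5^{k-1}+1\leq5^k$ paths.
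\end{proof}

\begin{lemma}\label{lem:runs}
There are only finitely many runs.
\end{lemma}

\begin{proof}
The number of steps in a round is bounded in terms of $|E(J)|$. By K\H onig's lemma it suffices to rule out an infinite run. By Lemma~\ref{lem:necklace} and Theorem~\ref{thm:ladder}, the graphs of such a run have $2$-treedepth at most some $k$.

If a node of $T_j$ does not enter $S_{j+1}$, then an older node does. So each node lies in only finitely many $T_j$, and by \eqref{eq:sat} in only finitely many $H_j$. The graphs $H_i\cup\dots\cup H_j$ are $2$-connected. The maximum of their $2$-treedepth over all $j\geq i$ does not increase with $i$, so it equals some $\kappa$ for all $i\geq i_0$.

Let $n:=5^k+2$. Choose graphs $I_1,\dots,I_n$ of the run in this order, and in each $I_t$ such a union $Y_t$ with $i\geq i_0$ and $\td_2(Y_t)=\kappa$. We can do this so that $Y_t$ contains no node of $I_{t-1}$. In $I_n$, all the $Y_t$ lie in one $2$-connected union of $2$-treedepth $\kappa$. This union has a vertex $v$ whose deletion lowers its $2$-treedepth, so $v$ lies on every $Y_t$.

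As $v\in Y_n$, it is not a node of $I_{n-1}$. So for $t<n$ it subdivides an edge of $Y_t$, and we choose a cycle of $Y_t$ through that edge. These cycles use the same two edges at $v$. Each avoids all nodes of the previous graph $I_{t-1}$. Splitting $v$ in two therefore turns them into a detour system of $5^k+1$ paths, contrary to Lemma~\ref{lem:detour}.
\end{proof}

Let $\nu$ bound the number of steps in any run followed by two more rounds, and set $L_0:=(K+2)1000^{\nu+1}$. A frame obtained from $\cF_0$ by at most $\nu$ steps has clearance at least $K+2$, so its graph has no $X$ minor. By induction, every sequence of rounds in $G$ is recorded by a run. In particular, the number of consecutive rounds and the number of nodes are bounded by constants.

\subsection{Layouts}\label{sub:layouts}

For a frame $\cF$ and a set $S$ of nodes, let $\delta_{\cF,S}$ be the path pseudometric on $G$ in which edges inside the balls of small nodes outside $S$ have length $0$, and all other edges have length $1$. Let $(\cF,S,T)$ be a position; in this subsection $L$ denotes its clearance. A \emph{layout} for it is a set of parts in $G-A(S)$ such that
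\begin{enumerate}[label=(L\arabic*)]
\item the balls of the nodes of $T$ are parts, and all other parts have $\delta_{\cF,S}$-diameter at most $2L$;
\item every gap attaches to at most two parts, and if it attaches to two, then it does not attach to $A(S)$.
\end{enumerate}

\begin{lemma}\label{lem:layout}
There is a constant $k$ such that every position has a layout whose graph has $2$-treedepth at most $k$.
\end{lemma}

\begin{proof}
Assume that all positions that arise from $(\cF,S,T)$ by one round have layouts of $2$-treedepth at most $k'$, where $k'\geq1$. We find one for $(\cF,S,T)$ of $2$-treedepth at most $k'+1+|V(T)|$. By Section~\ref{sub:runs} this suffices.

We treat each component $D$ of $G-A(S\cup V(T))$ separately. If $D$ attaches to at most one ball of $T$, or to at most two balls of $S\cup V(T)$, we leave it as a gap. Otherwise let $w$ be the youngest node of $T$ to whose ball $D$ attaches. It is small, because big nodes lie in $T$ only in the first position, where $S=\emptyset$. Define $S'$ as in (R1), and let $o$ be the centre of $A_w$.

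Let $\Omega$ arise from $G$ by deleting the balls of $S'$, each shrunk by $L/5$. Put $\delta:=\delta_{\cF,S'}$ and $r:=L/10^5$. Every $\delta$-ball of radius at most $100r$ centred in $D\cup A_w$ lies in $\Omega$. Let $Z$ be the set of vertices of $D$ with a neighbour in some $A_v$ with $v\in S'$. We call $v$ the \emph{colour} of such a vertex, and fix a radial path from it into $A_v$. Two vertices of $Z$ form a \emph{mixed pair} if their colours differ and at least one of the colours lies in $T$.

\begin{claim}
For every mixed pair $z,z'$ there is a set $\cQ$ of parts in an induced subgraph of $G$ containing $\Omega$ with the following properties. The parts have $\delta$-diameter at most $r/2$, their graph has $2$-treedepth at most $k'$, and every gap attaches to at most two parts. Moreover:
\begin{enumerate}[label={\normalfont(Q\arabic*)}]
\item no gap contains two of $o,z,z'$;
\item a gap that attaches to two parts does not contain $o$, and the radial path of any vertex of $Z$ in it meets one of these parts within $L/4$ edges.
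\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Let $a\in V(T)$ and $b$ be the two colours. Shrink all balls by $L/5$, and then take a step that does nothing. The clearance is now $r/10$. Anchor the radial paths of $z$ and $z'$ by Lemma~\ref{lem:steps}(ii). We can take $t\notin S'$ both times, because both tips are connected to $o$ through $D$, outside the current balls of $S'$. For the same reason we can apply Lemma~\ref{lem:steps}(i) until $w$ and the edges containing the tips lie in one $S'$-piece. This piece has a node $u$ with three paths to $w$, $a$ and $b$ that meet only in $u$. The first may be trivial, and the other two end in the edges containing the tips.

Put $U:=S'+u$. Apply Lemma~\ref{lem:steps}(i) as long as our paths lie in distinct $U$-pieces and two of $o$ and the two tips lie in the same component of $G$ minus the current balls of $U$. Call the resulting frame $\cF^*$, its graph $J^*$ and its clearance $L^*$. The number of pieces is at most the number of edges, so we have used at most $5|E(J)|+24<10|E(J)|$ steps.

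If no component contains two of these three vertices, let $\cQ_0$ consist of the ball of $u$, in $G$ minus the current balls of $S'$. Otherwise two of our paths are joined in $J^*-U$. This gives a cycle $\Gamma$ through $u$ in $J^*-S'$, with three disjoint paths from $\Gamma$ to $w$, $a$ and $b$. As $w,a\in V(T)$, the cycle $\Gamma$ lies in the block of $J^*-S$ containing $T$. Take one more step that does nothing, and complete the round by (R3). Let $\cQ_0$ be the layout of the new position.

Clearances decrease by a factor of $1000$ in each step. So in both cases the parts of $\cQ_0$ have $\delta$-diameter at most $r/10$. In the second case they also have $\delta_{\cF^*,S'}$-diameter at most $L^*/100$. From now on, tips refer to the last frame. We assert:
\begin{enumerate}[label=(\alph*)]
\item no gap of $\cQ_0$ contains two of $o$ and the two tips;
\item if $o$ lies in a gap that attaches to two parts, one of them has $\delta$-distance at most $r/10$ from $o$.
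\end{enumerate}
This is clear in the first case, so consider the second.

The three paths from $\Gamma$ yield connected sets that join $o$ and the tips to centres of nodes of $\Gamma$. These centres lie in parts, and the sets have pairwise $\delta_{\cF^*,S'}$-distance at least $L^*/2$. So no part meets two of them. This proves (a) for gaps that attach to at most one part. The other gaps contain no tip, by (L2).

For (b), suppose that both parts are further from $o$. Take a fan of three paths in $J^*$ from $w$ to $S'\cup V(\Gamma)$. By (L1) and (L2), the three corresponding sets in $G$, prolonged by legs, all leave the gap. But neither part can meet two of them. This contradiction proves (b).

Now move every vertex of a gap that has $\delta$-distance at most $r/10$ from a part attached to that gap into such a part. Call the result $\cQ$. Then (Q2) follows from (b) and (L2).

For (Q1), note that no part of $\cQ_0$ meets the radial paths of both $z$ and $z'$. Also, a part that meets both $D\cup A_w$ and the radial path of $z$ does so at depth at most $r/10$, and so has $\delta$-distance at most $r/10$ from $z$. The same holds for $z'$. Let $Y$ be a gap of $\cQ_0$ that contains two of $o,z,z'$.

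Suppose that $Y$ attaches to only one part. By (a), two of $o$ and the tips lie outside $Y$. Hence this part meets $D\cup A_w$. If $o,z\in Y$, it meets the radial path of $z$, and likewise for $z'$. If $z,z'\in Y$, it meets one of their radial paths. The corresponding vertex has been moved in each case.

Suppose that $Y$ attaches to two parts. If $o\in Y$, then $o$ has been moved. If $z,z'\in Y$, then each of the two parts meets one of their radial paths. So $o\notin Y$ by (b), and one of the parts meets $D\cup A_w$. Thus $z$ or $z'$ has been moved. This proves (Q1).
\end{proof}

Given such a set $\cQ$, consider the part that contains $o$ or to which the gap of $o$ attaches. By (Q1) it meets $D\cup A_w$. Its \emph{gate} is the $\delta$-ball of radius $r/2$ around a vertex of this intersection. The gate meets every path in $\Omega$ from $o$ to $z$ or $z'$. Let $f$ denote the distance from $o$ within $\Omega$, with the edge lengths of $\delta$.

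We now form parts in $D$ by working through tasks. A \emph{task} $(m,p,C)$ consists of a vertex $m\in D\cup A_w$, a part $p$ already formed, and a component $C$ of $D-B_\delta(m,10r)$. We require that all neighbours of $C$ in $D$ lie in $p$, and that $B_\delta(m,4r)$ meets every $o$--$C$ path in $\Omega$. The first tasks have $m=o$ and $p=D\cap B_\delta(o,10r)$.

If $C$ contains no mixed pair, then $C\cap Z$ has no colour in $T$ or has only one colour. So $C$ satisfies (L2), and we leave it as a gap. Otherwise choose a mixed pair $z,z'$ in $C$ and a set $\cQ$ whose gate $M$ minimises $\min f(M)$. Then
\begin{equation}\label{eq:gate}
\text{for every $x\in M$, the ball $B_\delta(x,4r)$ meets all paths in $\Omega$ from $o$ to $C\cap Z$.}
\end{equation}
Indeed, any $y\in C\cap Z$ forms a mixed pair with one of $z,z'$, say with $z$. Let $M'$ be a gate for this pair. A shortest $o$--$z$ path in $\Omega$ meets $M$ in a vertex $s$ and $M'$ in a vertex $s'$. By minimality, $f(s')\geq f(s)-r$. If $f(s')\leq f(s)+2r$, then $M'\subseteq B_\delta(x,4r)$. Otherwise $M$ misses both $M'$ and the part of the path after $s'$. An $o$--$y$ path avoiding $M$ would then lead via $M'$ to an $o$--$z$ path avoiding $M$. This proves \eqref{eq:gate}.

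For every $P\in\cQ$ that meets $C$, pick $m_P\in P\cap C$. Form a new part $\hat P$ from $P\cap C$ and those vertices of $C\cap B_\delta(m_P,10r)$ that lie in gaps of $\cQ$ attached to $P$. A vertex claimed twice goes to either part. Let $C'$ be a component of the rest of $C$, and let $Y$ be the gap of $\cQ$ containing it. Call a part of $\cQ$ \emph{relevant} if it meets $C$ and $Y$ attaches to it. By (Q1) there is at least one. We have:
\begin{equation}\label{eq:back}
\parbox{0.85\textwidth}{if $C'$ attaches to $p$, then some $C'$--$o$ walk $W$ in $\Omega$ avoids $B_\delta(m_P,4r)$ for all relevant $P$.}
\end{equation}
To construct $W$, start with a shortest path from a neighbour of $C'$ in $p$ to $m$. It has $\delta$-length at most $10r$, and its ends have $\delta$-distance at least $10r$ from $m_P$. So it avoids $B_\delta(m_P,4r)$. Next take a path in $D\cup A_w$ from $o$ towards $C$, up to its first vertex in $B_\delta(m,4r)$. This path avoids $B_\delta(m_P,4r)$, since that ball is connected, meets $C$ and misses $B_\delta(m,4r)$. Join the two paths inside $B_\delta(m,4r)$.

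\smallskip
Suppose first that $Y$ attaches to only one part $P$. If $o\notin Y$, then $P$ separates $C'$ from $o$. By \eqref{eq:back}, $C'$ does not attach to $p$, and $(m_P,\hat P,C')$ is a new task. If $o\in Y$, then $m_P\in M$. If $C'$ meets $Z$, then \eqref{eq:gate} and \eqref{eq:back} again show that $(m_P,\hat P,C')$ is a task. If not, $C'$ attaches only to $p$ and $\hat P$, and we leave it as a gap.

Now suppose that $Y$ attaches to two parts $P$ and $P'$, where $P$ is relevant. Move $C'\cap B_\delta(m_P,L)$ into $\hat P$. By (Q2), the radial paths of the remaining vertices of $C'\cap Z$ meet $P'$. There are three cases.
\begin{itemize}
\item If $P'$ is relevant, then $C'$ does not attach to $p$, by \eqref{eq:back} and (Q2). Move the remaining vertices of $C'\cap B_\delta(m_{P'},L)$ into $\hat P'$. No vertex of $C'\cap Z$ is left.
\item If $P'$ is not relevant and $C'$ does not attach to $p$, then $C'$ attaches to no part in $D$ but $\hat P$. The remaining vertices of $C'\cap Z$ all have the same colour.
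\item If $P'$ is not relevant and $C'$ attaches to $p$, then $W$ leaves $Y$ through $P'$. So $P'$ lies within $\delta$-distance $11r$ of $D\cup A_w$, and every remaining $y\in C'\cap Z$ is joined to $W$ in $\Omega$ by a path of $\delta$-length at most $12r$. Following this path and then $W$ to $o$, we must meet $B_\delta(m,4r)$. Hence $\delta(y,m)\leq22r$. Move the remaining vertices of $C'\cap B_\delta(m,L)$ into $p$. No vertex of $C'\cap Z$ is left.
\end{itemize}
In each case, the components of the rest of $C'$ satisfy (L2), and we leave them as gaps.

\smallskip
In a task $(m,p,C)$ we have $f\geq f(m)+2r$ on $C$. So no vertex lies in an infinite sequence of tasks, and after $\omega$ generations every vertex of $D$ lies in a part or in a gap that we left. Each part lies within $\delta$-distance $L$ of its chosen vertex, which gives (L1). Finally, delete the balls of $T$ from the graph of the layout. What remains is glued along cutvertices from one graph for each task, namely a subgraph of the graph of $\cQ$ with the additional vertex $p$. It therefore has $2$-treedepth at most $k'+1$.
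\end{proof}

\subsection{From a layout to a scaffold}\label{sub:finish}

Let $\cP$ be a layout for the first position, as in Lemma~\ref{lem:layout}. Its two \emph{big} parts are $A_1,A_2$, shrunk by less than $L_0$. Its other parts have diameter at most $L_0$ in $G$. Every gap attaches to at most two parts. A gap that meets two of the original edge sets meets $D_0$, and $D_0$ is connected to a small ball outside the big parts. So such a gap attaches to a part that is not big.

Let $H$ arise from the graph of $\cP$ by subdividing each edge $UU'$ to a path of length $\omega$, where $\omega$ is the least length of a $U$--$U'$ path in $G$ whose interior meets no part. Then $\td_2(H)\leq k$. Define $\pi\colon V(G)\to V(H)$ as follows. It maps each part, and each gap that attaches only to this part, to the corresponding vertex of $H$. Let $x$ lie in a gap that attaches to $U$ and $U'$, and let $s,s'$ be its distances from $U,U'$ through this gap. On the path for $UU'$, with a fixed orientation, $\pi(x)$ is the vertex at position
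\[
s\ \text{ if } s<\lfloor\omega/2\rfloor,\qquad \omega-s'\ \text{ if } s'<\lceil\omega/2\rceil,\qquad \lfloor\omega/2\rfloor\ \text{ otherwise.}
\]
The map $\pi$ does not increase distances. A model in $H$ lifts to $G$ if we replace each subdivided edge by a path realising its length, and each part $U$ by the connected set $B(U,L_0)$. Distances drop by at most $2L_0$ in this process. So $H$ has no $(K+2L_0)$-fat $X$ minor, and Lemma~\ref{lem:exact} yields a partition of $H$ of constant width $\mu$ whose quotient has no $X$ minor.

On a subdivided edge with $\omega\geq2\mu+2$, consider the classes that meet the positions from $\mu+1$ to $\omega-\mu-1$. They lie in the interior of this edge and span a connected subgraph of the quotient. If $\omega<6\mu+6$, contract them to one class. Otherwise contract them to two adjacent classes, so that one contains the positions from $\mu+1$ to $2\mu+1$ and the other contains the corresponding positions at the opposite end.

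The preimages of the classes under $\pi$, restricted to $B(\bigcup\cP,\mu+1)$, now form a scaffold of $G$. Indeed, a neighbour of a new gap has $s=\mu+1$ or $s'=\mu+1$, so these neighbours map to one class or to two adjacent classes. If the new gap meets two original edge sets, then one of these two kinds of neighbours lies within distance $\mu+1$ of a part of diameter at most $L_0$.

The image of each new part has bounded diameter in $H$. Lifting paths from $H$, we find a constant $\rho_1\geq L_0+2\mu+2$ such that each new part has diameter at most $\rho_1$ or lies in some $B(A_i,\rho_1)$. Merge all parts that meet $B(A_i,\rho_1)$ into one part $P_i$. With $\rho:=2\rho_1$, this scaffold satisfies (i) and (ii) of Lemma~\ref{lem:core}.

It remains to arrange (iii). Prolong the three original edge sets by legs of length $\rho+1$. They then join $P_1$ to $P_2$, and no set of diameter at most $\rho$ meets two of them. So $P_1$ and $P_2$ lie in a common block of the graph of our parts. Discard all parts outside this block. Each gap created in this way attaches to a single part, so (i) and (ii) persist.

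Let $C$ be a gap that attaches to two parts, and put $C^-:=C\setminus B(N(C),\rho)$. By (i), any two vertices of one part are joined by a path that avoids $C^-$. If the two parts are not $P_1$ and $P_2$, then the block is $2$-connected. It contains another path between them, and this lifts to a path in $G-C^-$. So let them be $P_1$ and $P_2$. If some edge set misses $C$, then its prolongation avoids $C^-$. Otherwise we may assume by (ii) that $N(C)\cap P_2$ has diameter at most $\rho$. Some prolonged edge set misses this set, and a $P_2$--$P_1$ path in it avoids $C$. This proves (iii), and completes the proofs of Lemma~\ref{lem:core} and Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{ADG} S.~Albrechtsen, M.~Distel and A.~Georgakopoulos, \emph{Excluding $K_{2,t}$ as a fat minor}, preprint (2025).

\bibitem{ADGsmall} S.~Albrechtsen, M.~Distel and A.~Georgakopoulos, \emph{Small counterexamples to the fat minor conjecture}, arXiv:2601.05761.

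\bibitem{Menger} S.~Albrechtsen, T.~Huynh, R.~W.~Jacobs, P.~Knappe and P.~Wollan, \emph{A Menger-type theorem for two induced paths}, SIAM J. Discrete Math. \textbf{38} (2024).

\bibitem{AJKW} S.~Albrechtsen, R.~W.~Jacobs, P.~Knappe and P.~Wollan, \emph{A characterisation of graphs quasi-isometric to $K_4$-minor-free graphs}, arXiv:2408.15335.

\bibitem{CDNRV} V.~Chepoi, F.~F.~Dragan, I.~Newman, Y.~Rabinovich and Y.~Vax\`es, \emph{Constant approximation algorithms for embedding graph metrics into trees and outerplanar graphs}, Discrete Comput. Geom. \textbf{47} (2012).

\bibitem{DHIM} J.~Davies, R.~Hickingbotham, F.~Illingworth and R.~McCarty, \emph{Fat minors cannot be thinned (by quasi-isometries)}, arXiv:2405.09383.

\bibitem{Gallai} M.~Distel, U.~Giocanti, J.~Hodor, C.~Legrand-Duchesne and P.~Micek, \emph{A coarse Gallai theorem}, arXiv:2601.18439.

\bibitem{FHJM} S.~Fiorini, T.~Huynh, G.~Joret and C.~Muller, \emph{Unavoidable minors for graphs with large $\ell_p$-dimension}, arXiv:1904.02951.

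\bibitem{FP} K.~Fujiwara and P.~Papasoglu, \emph{A coarse-geometry characterization of cacti}, preprint (2023).

\bibitem{GP} A.~Georgakopoulos and P.~Papasoglu, \emph{Graph minors and metric spaces}, arXiv:2305.07456.

\bibitem{Ladder} T.~Huynh, G.~Joret, P.~Micek, M.~T.~Seweryn and P.~Wollan, \emph{Excluding a ladder}, Combinatorica \textbf{42} (2022), arXiv:2002.00496.

\end{thebibliography}

\end{document}
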